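\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\rr{{\mathbf r}}
\def\eps{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{conj}[prop]{Conjecture}

\title{Regularity of K\"ahler-Ricci flows on Fano manifolds\\ by a degree argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

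\maketitle

\begin{abstract}
We give a short proof of the theorem of Tian and Zhang that a Gromov-Hausdorff limit of the K\"ahler-Ricci flow on a Fano manifold is a smooth K\"ahler-Ricci soliton away from a set of codimension four. Their integral bound on the Ricci curvature is not needed, so the argument proves the Hamilton-Tian conjecture in every dimension. Cheeger-Colding theory is replaced by a degree computation on smooth time slices.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the partial regularity of limits of the Fano K\"ahler-Ricci flow directly from heat kernel estimates.

Let $(M,J)$ be a Fano manifold of complex dimension $n$, and let $g_0$ be a K\"ahler metric in $2\pi c_1(M)$. By Cao \cite{Ca85}, the flow
\begin{equation}\label{KRF}
\frac{\partial g}{\partial t}\,=\,g-\Ric(g),\qquad g(0)=g_0,
\end{equation}
exists for all $t\ge0$. Its behavior at infinity is the subject of the Hamilton-Tian conjecture.

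\begin{conj}[\cite{Ti97}]\label{conj}
Along a subsequence of times, $(M,g(t))$ converges to a shrinking K\"ahler-Ricci soliton whose singular set has real codimension at least $4$.
\end{conj}

Perelman's diameter and noncollapsing estimates \cite{Pe02,SeTi08} show that any sequence of times tending to infinity has a subsequence $t_i$ for which
\begin{equation}\label{GH}
(M,g(t_i))\stackrel{d_{GH}}{\longrightarrow}(M_\infty,d),
\end{equation}
where $M_\infty$ is a compact length space. Tian and Zhang \cite[Theorem 1.2]{TiZh16} proved that this limit has the conjectured structure if $\int_M|\Ric|^p\,dv$ stays bounded for some $p>n$, and they verified this bound for $n\le3$. Their proof extends the theories of Cheeger-Colding, Cheeger-Colding-Tian and Colding-Naber to integral Ricci bounds, and then applies pseudolocality.

The conjecture was later proved in all dimensions by Chen-Wang \cite{ChWa20} and by Bamler \cite{Ba18}, who develop a structure theory for singular Ricci-flat spaces. Wang-Zhu \cite{WaZh21} obtain the soliton from the partial $C^0$ estimate of Liu-Sz\'ekelyhidi; their theorem states the codimension bound for the metric singular set when the limit is Einstein. More recently, Tian, Q.~S.~Zhang, Z.~Zhang, M.~Zhu and X.~Zhu \cite{TZZZZ} proved an integral Laplacian comparison for a conformal metric and extended Cheeger-Colding-Tian theory to that metric.

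We will prove the following statement. It is the theorem of Tian and Zhang with the hypothesis on the Ricci curvature removed.

\begin{theo}\label{main}
Suppose that $t_i\to\infty$ and that \eqref{GH} holds. Then $M_\infty$ is a disjoint union $\cR\cup\cS$ with the following properties.
\begin{itemize}
\item[(i)] $\cS$ is closed, and its Minkowski and Hausdorff dimensions are at most $2n-4$.
\item[(ii)] $\cR$ is a smooth manifold with a K\"ahler structure $(g_\infty,J_\infty)$ and a smooth function $f_\infty$ such that $\Ric(g_\infty)+\nabla^2f_\infty=g_\infty$.
\item[(iii)] $\cR$ is connected and dense, and $d|_{\cR\times\cR}$ is the Riemannian distance of $g_\infty$.
\item[(iv)] $g(t_i)$ converges to $g_\infty$ in the $C^\infty$ topology on $\cR$.
\end{itemize}
\end{theo}

Item (iv) means that there are open sets $U_i$ exhausting $\cR$ and embeddings $\Phi_i:U_i\to M$, compatible with \eqref{GH}, such that $\Phi_i^*g(t_i)\to g_\infty$ in $C^\infty_{loc}(\cR)$. For $n=1$ the flow converges smoothly \cite{Ha88,Ch91}, so we assume $n\ge2$.

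The main step is an estimate on a single time slice. An estimate of this form is known from \cite{Ba18}, so what is new is the proof. Here $\rr$ is the regularity scale defined in \eqref{regscale}.

\begin{theo}\label{cover}
For each $\eps>0$ there is $C=C(g_0,\eps)$ such that, for all $t_0\ge2$ and $0<r\le1$, the set $\{\rr<r\}\subset(M,g(t_0))$ can be covered by at most $Cr^{-(2n-4+\eps)}$ balls of radius $r$.
\end{theo}

The idea is as follows. At most scales, the potential $f_y$ of the conjugate heat kernel based at $y$ has Hessian close to the metric in $L^2$. Differences $\nabla f_y-\nabla f_{y'}$ are then almost parallel, and their lengths are comparable to the distances between the base points, up to an additive constant. If the high curvature points are too numerous, we obtain $2n-3$ independent almost parallel vector fields, hence $n-1$ that are independent over $\CC$. Together with $\nabla f_y$ they define a section of $\CC^{n-1}\oplus K_M^{-1}$. The degree of this section is an integer, and computing it with a Thom form gives approximately the density $e^{\cW}\in(0,1]$, where $\cW$ is Perelman's entropy. So $\cW$ is close to $0$, which is impossible at a point of high curvature.

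Besides the basic estimates of Perelman and Shi and standard smooth compactness, we quote only the results in Section 2.1. These are the Gaussian and distance estimates of Bamler-Zhang, and the Poincar\'e inequality and $\eps$-regularity theorem of Hein-Naber. None of them involves a limit space or the size of a singular set. We use no Laplacian or volume comparison, no splitting or cone theorem, no tangent cones and no pseudolocality.

\begin{rema}
{\rm Several ideas are borrowed. Excluding codimension two singularities by slicing and the first Chern form is due to Cheeger-Colding-Tian \cite{ChCoTi02} and Cheeger \cite{Ch03}, and is the closest precedent for Proposition \ref{rigid}. They work near a limit cone that has already been identified, whereas here the degree computes the density and no cone is needed. The covering scheme and the cone-splitting principle come from Cheeger-Naber \cite{ChNa13}. Their versions for heat kernel potentials, and estimates like Lemma \ref{potential}, appear in Bamler \cite{Ba20}. Hallgren-Jian \cite{HaJi22} pair the gradient of a potential with $J$ of a splitting direction to obtain a new splitting function, as we do. Lipschitz truncation by maximal functions is classical (see \cite{Haj96}). The use of cut-offs and heat flow to recover the distance is familiar from metric measure geometry (see \cite{Ho18}), and the use of entropy to obtain the soliton equation goes back to Perelman and Sesum \cite{Se05}.}
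\end{rema}

\section{Analysis on time slices}

Put $m=2n$, and write $\Sc$ for the scalar curvature. Unless stated otherwise, $C$ is a positive constant that depends only on $g_0$ and may change from line to line.

\subsection{Preliminary results}

For $t_0\ge2$ define
$$G(s)=(1-2s)\,g\big(t_0-\log(1-2s)\big),\qquad -3\le s\le\tfrac14 .$$
This solves $\partial_sG=-2\Ric(G)$ with $G(0)=g(t_0)$. We write $d_s$ for its distance. Recall Perelman's functional
$$\cW(h,f,\tau)=\int_M\big(\tau(|\nabla f|^2+\Sc)+f-m\big)(4\pi\tau)^{-n}e^{-f}dv_h$$
and its infimum $\mu(h,\tau)$ over those $f$ for which $(4\pi\tau)^{-n}e^{-f}dv_h$ has mass one. By \cite{Pe02,SeTi08}, the metrics $G(s)$ satisfy, uniformly in $t_0$ and $s$,
\begin{equation}\label{Perelman}
|\Sc|+\diam+\vol\le C,\qquad \inf_{0<\tau\le10}\mu(G(s),\tau)\ge-C,\qquad \vol B(x,r)\ge C^{-1}r^m\quad(r\le1).
\end{equation}

Let $K(x,s';y,s)$, $s<s'$, be the fundamental solution of $\partial_s-\Delta_{G(s)}$. The probability measures $K(x,s';\cdot,s)\,dv_{G(s)}$ solve the conjugate heat equation. For $0<\tau\le1$ write
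$$\nu_{x,\tau}=K(x,0;\cdot,-\tau)\,dv_{G(-\tau)}=(4\pi\tau)^{-n}e^{-f_{x,\tau}}dv_{G(-\tau)},\qquad \cW_x(\tau)=\cW(G(-\tau),f_{x,\tau},\tau).$$
The regularity scale is the $1$-Lipschitz function on $(M,G(0))$ given by
\begin{equation}\label{regscale}
\rr(x)=\sup\big\{r\le1:\ |\Rm|\le r^{-2}\mbox{ on }B_{G(0)}(x,r)\times(-r^2,0]\big\}.
\end{equation}
The next two theorems hold for every Ricci flow on a closed manifold that satisfies \eqref{Perelman}, with constants depending only on $m$ and those bounds.

\begin{theo}[{\cite[Theorem 1.4]{BaZh17}, \cite[Theorem 1.1]{BaZh19}}]
For $-1\le s<s'\le\frac18$ and $x,y\in M$,
\begin{equation}\label{Gauss}
C^{-1}e^{-\frac{Cd_s^2(x,y)}{s'-s}}\,\le\,(s'-s)^nK(x,s';y,s)\,\le\,Ce^{-\frac{d_s^2(x,y)}{C(s'-s)}},
\end{equation}
\begin{equation}\label{distortion}
|d_{s'}(x,y)-d_s(x,y)|\le C\sqrt{s'-s}.
\end{equation}
\end{theo}

\begin{theo}[{\cite[Section 1]{HeNa14}}]
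For $\nu=K(x,s';\cdot,s)\,dv_{G(s)}$ and any Lipschitz function $\phi$,
\begin{equation}\label{Poincare}
\Var_\nu(\phi):=\int\phi^2d\nu-\Big(\int\phi\,d\nu\Big)^2\le2(s'-s)\int|\nabla\phi|^2_{G(s)}d\nu .
\end{equation}
Moreover, there is $\eps_0\in(0,1)$ such that, for $0<\tau\le1$,
\begin{equation}\label{epsreg}
\cW_x(\tau)\ge-\eps_0\quad\Longrightarrow\quad\rr(x)^2\ge\eps_0\tau .
\end{equation}
\end{theo}

Perelman's monotonicity formula gives $-C\le\cW_x\le0$ and
\begin{equation}\label{monotone}
-\frac{d}{d\tau}\cW_x(\tau)=2\tau\int\Big|\Ric+\nabla^2f_{x,\tau}-\frac{G}{2\tau}\Big|^2d\nu_{x,\tau}.
\end{equation}
As in \cite{BaZh19}, integrating $(\partial_s-\Delta)\Sc=2|\Ric|^2$ against the conjugate heat kernel gives
\begin{equation}\label{RicL2}
\int_0^1\!\!\int|\Ric|^2d\nu_{x,\tau}\,d\tau\le\sup|\Sc|\le C.
\end{equation}

By a \emph{slice} we mean a K\"ahler metric $h=\lambda^{-2}G(s)$ with $t_0\ge2$, $-1\le s\le0$ and $0<\lambda\le1$. It is the initial value of the Ricci flow $h(\theta)=\lambda^{-2}G(s+\lambda^2\theta)$, $0\le\theta\le\frac1{16}$. The estimates \eqref{Gauss}, \eqref{distortion} and \eqref{Poincare} are scale invariant, so they hold for $h(\theta)$. On any slice,
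\begin{equation}\label{volume}
\vol B(x,r)\ge C^{-1}r^m\quad(r\le1),\qquad \vol B(x,r)\le Cr^m\quad(r>0).
\end{equation}
It suffices to check the upper bound for $\lambda=1$. For $r\le\frac14$ it follows by integrating the lower bound in \eqref{Gauss}, and for larger $r$ it follows from the bound on the total volume.

\subsection{Lipschitz approximations}

\begin{lemm}\label{Morrey}
Let $\phi$ be a Lipschitz function on a slice, and let $\alpha\in\{\frac12,1\}$. If $\int_{B(x,\rho)}|\nabla\phi|^2\le\kappa^2\rho^{m-2+2\alpha}$ for all $\rho>0$, then
$$\fint_{B(x,r)}|\phi-\phi(x)|\le C\kappa r^\alpha,\qquad\forall\, r\le\tfrac14 .$$
\end{lemm}

\begin{proof}
Apply \eqref{Poincare} and \eqref{Gauss} to the flow $h(\theta)$ between the times $0$ and $r^2$. If $\phi_r$ is the mean of $\phi$ on $B(x,r)$, this gives
$$\fint_{B(x,r)}|\phi-\phi_r|^2\le Cr^{2-m}\int_M|\nabla\phi|^2e^{-\frac{d^2(x,\cdot)}{Cr^2}}\le C\kappa^2r^{2\alpha},$$
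where the last step is a sum over dyadic annuli. Hence $|\phi_r-\phi_{r/2}|\le C\kappa r^\alpha$. Now sum over the radii $2^{-j}r$.
\end{proof}

\begin{lemm}\label{approx}
Let $\phi_i$ be Lipschitz functions on slices $(M,h_i)$.
\begin{itemize}
\item[(a)] Suppose that the $\phi_i$ are uniformly bounded and $\|(|\nabla\phi_i|-A)_+\|_{L^2}\to0$ for some $A>0$. Then there are smooth functions $\psi_i$, uniformly bounded and uniformly Lipschitz, with $\|\psi_i-\phi_i\|_{W^{1,2}}\to0$. They satisfy, uniformly in $x$ and $y$,
\begin{equation}\label{sharp}
|\psi_i(x)-\psi_i(y)|\le A\,d_{h_i}(x,y)+o(1).
\end{equation}
\item[(b)] If $\|\phi_i\|_{W^{1,2}}\to0$, then $\{\phi_i\ge1\}$ is covered by balls whose radii $\rho_{i,j}$ satisfy $\sum_j\rho_{i,j}^{m-1}\to0$.
\end{itemize}
\end{lemm}

\begin{proof}
We omit the index $i$. In (a), constants may also depend on $A$ and on the bound for $\phi$.

(a) Put $e=(|\nabla\phi|-A)_+$. Let $\Omega$ be the set of $x$ such that $\int_{B(x,\rho)}e^2>\rho^m$ for some $\rho$. The Vitali covering lemma and \eqref{volume} give $\vol\Omega\le C\int e^2\to0$. At points outside $\Omega$, Lemma \ref{Morrey} applies with $\alpha=1$ and $\kappa=C$.

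If $x,y\notin\Omega$ and $r=d(x,y)\le\frac18$, averaging over $B(x,r)\subset B(y,2r)$ gives $|\phi(x)-\phi(y)|\le Cr$. For $r>\frac18$ the same inequality holds because $\phi$ is bounded. Extend $\phi|_{M\setminus\Omega}$ to a function $\psi$ on $M$ with $|\psi|+|\nabla\psi|\le C$. The two gradients agree almost everywhere outside $\Omega$, so
$$\|\psi-\phi\|^2_{W^{1,2}}\le C\vol\Omega+C\int e^2\to0 .$$
A sufficiently fine mollification makes $\psi$ smooth and preserves these properties.

To prove \eqref{sharp}, let $v$ solve the heat equation along $h(\theta)$ with initial value $\psi$, and fix $\theta>0$. By \eqref{Gauss} we have $|v(\theta)-\psi|\le C\sqrt\theta$. The Bochner formula along the Ricci flow reads $(\partial_\theta-\Delta)|\nabla v|^2=-2|\nabla^2v|^2\le0$. Using \eqref{Gauss} again,
$$|\nabla v(\theta)|_{h(\theta)}\le A+C\theta^{-m/4}\|(|\nabla\psi|-A)_+\|_{L^2}=A+o(1).$$
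With \eqref{distortion} this yields
$$|\psi(x)-\psi(y)|\le(A+o(1))\big(d(x,y)+C\sqrt\theta\big)+C\sqrt\theta .$$
Since $\psi$ is bounded, only bounded distances matter. As $\theta$ is arbitrary, \eqref{sharp} follows.

(b) Fix a small $\kappa>0$. Let $\Omega$ be the set of $x$ such that $\int_{B(x,\rho)}|\nabla\phi|^2>\kappa^2\rho^{m-1}$ for some $\rho$. By Vitali's lemma, $\Omega$ is covered by balls with $\sum\rho_j^{m-1}\le C\kappa^{-2}\int|\nabla\phi|^2\to0$. For $x\notin\Omega$, Lemma \ref{Morrey} with $\alpha=\frac12$ gives $|\phi(x)|\le C\kappa+C\|\phi\|_{L^2}$, which is less than $1$ for large $i$.
\end{proof}

\section{Almost conical K\"ahler metrics}

Consider a sequence $(h_i,o_i,f_i)$ of slices, base points and smooth functions. We usually omit $i$, and all limits are taken as $i\to\infty$. Write
$$\nu=(2\pi)^{-n}e^{-f}dv,\qquad X=\nabla f,\qquad B_R=B(o,R).$$
We call the sequence \emph{almost conical with entropy $w$} if
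\begin{itemize}
\item[(C1)] $\nu(M)=1$ and $C^{-1}d^2(o,\cdot)-C\le f\le Cd^2(o,\cdot)+C$;
\item[(C2)] $\Var_\nu(\phi)\le\int|\nabla\phi|^2d\nu$ for all Lipschitz $\phi$;
\item[(C3)] $\int\big(|\nabla X-\mathrm{Id}|^2+|\Ric|^2\big)d\nu\to0$;
\item[(C4)] $\cW(h,f,\frac12)\to w\in[-C,0]$.
\end{itemize}
A statement holds \emph{locally} if it holds on $B_R$ for every fixed $R$. On such a ball $\nu$ and $dv$ are uniformly comparable. By (C1) and \eqref{volume}, $\nu(M\setminus B_R)\to0$ as $R\to\infty$, uniformly in $i$. Throughout this section the sequence is assumed to be almost conical with entropy $w$.

\subsection{Estimates of the potential}

\begin{lemm}\label{potential}
We have $\int\big|\,|X|^2-2(f-w)\big|\,d\nu\to0$.
\end{lemm}

\begin{proof}
Integration by parts gives $\int|X|^2d\nu=\int\Delta f\,d\nu\to m$ and
$$\int|X|^4d\nu=\int\Div(|X|^2X)\,d\nu\le C\int|X|^2|\nabla X|\,d\nu .$$
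The second relation and (C3) imply $\int|X|^4d\nu\le C$. Put $p=f-\frac12|X|^2$. The first relation, (C3) and (C4) imply $\int p\,d\nu\to w$.

For $\Lambda>0$ let $p_\Lambda=f-\frac12\min(|X|^2,\Lambda^2)$. Its gradient is $(\mathrm{Id}-\nabla X)X$ where $|X|<\Lambda$, and it is $X$ almost everywhere else. Therefore
$$\int|\nabla p_\Lambda|^2d\nu\le o(1)+C\Lambda^{-2},\qquad\int|p-p_\Lambda|\,d\nu\le C\Lambda^{-2}.$$
Apply (C2) to $p_\Lambda$ and let $\Lambda\to\infty$. This gives $\int|p-w|\,d\nu\to0$.
\end{proof}

\begin{lemm}\label{parallel}
Let $V$ be a sequence of smooth vector fields, bounded in $L^2(B_1)$, with $\nabla V\to0$ locally in $L^2$. Then, along a subsequence, $|V|$ converges to a constant locally in measure.
\end{lemm}

\begin{proof}
Put $\phi=\min(|V|,\Lambda)$. Apply (C2) to $\eta\phi$, where $\eta$ is a $1$-Lipschitz cut-off equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. We get
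$$\limsup\Var_\nu(\phi)\le C\Lambda^2\limsup\nu(M\setminus B_R).$$
Letting $R\to\infty$, we see that $\phi$ subconverges in $L^2(\nu)$ to a constant. If $\Lambda$ is large, the $L^2$ bound on $B_1$ forces this constant to be less than $\Lambda$.
\end{proof}

\subsection{Integrality of the density}

We regard $(TM,J)$ as a Hermitian vector bundle, with product $\langle\cdot,\cdot\rangle_\CC$ linear in the first variable. The line bundle $L=\Lambda^n_\CC TM=K_M^{-1}$ has curvature $-\sqrt{-1}\varrho$, where $\varrho$ is the Ricci form.

\begin{prop}\label{rigid}
Suppose that there are smooth vector fields $V_1,\dots,V_{n-1}$ such that $\nabla V_j\to0$ locally in $L^2$ and $\langle V_j,V_l\rangle_\CC\to\delta_{jl}$ locally in measure. Then $w=0$.
\end{prop}

\begin{proof}
Fix $\eps>0$, and let $\gamma(q,\zeta)=(2\pi)^{-n}e^{-(|q|^2+|\zeta|^2)/2}$ on $\CC^{n-1}\times\CC$. For $\Lambda$ large, we can cut off and renormalize the two factors of $\gamma$. This gives smooth nonnegative functions $a(q)$ and $b(|\zeta|^2)$, each of integral one, compactly supported in $Q=\{|q|<\Lambda\}$ and in $\{|\zeta|<\Lambda\}$ respectively, such that
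\begin{equation}\label{ab}
ab\le(1+\eps)\gamma\ \mbox{ everywhere},\qquad ab\ge\gamma\ \mbox{ if }|q|,|\zeta|\le\Lambda/2 .
\end{equation}
By (C1) we can choose $\Lambda$, and then $R\ge1$, so that
\begin{equation}\label{choice}
2(f-w)\le\Lambda^2/8\ \mbox{ on }B_1,\qquad 2(f-w)\ge16\Lambda^2\ \mbox{ outside }B_R .
\end{equation}
In the rest of the proof, constants may depend on these choices but not on $i$.

\medskip\noindent
\emph{Step 1. A section of $\CC^{n-1}\oplus L$.}
Replace each vector field $Y$ among $X,V_1,\dots,V_{n-1}$ by $\chi(|Y|^2)Y$, where $\chi$ is a fixed compactly supported smooth function equal to $1$ on a sufficiently long interval. On $B_{R+4}$, by Lemma \ref{potential} and the hypothesis, this changes $Y$ only on a set whose volume tends to $0$. It increases $|\nabla Y|$ by at most a bounded factor. So on $B_{R+4}$ the new fields are uniformly bounded, we still have $\nabla X\to\mathrm{Id}$ and $\nabla V_j\to0$ in $L^2$, and we still have $|X|^2-2(f-w)\to0$ and $\langle V_j,V_l\rangle_\CC\to\delta_{jl}$ in measure.

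Define a complex linear bundle map $P:TM\to\CC^{n-1}\oplus L$ by
$$P\xi=\big(\langle\xi,V_1\rangle_\CC,\dots,\langle\xi,V_{n-1}\rangle_\CC,\ \xi\wedge V_1\wedge\dots\wedge V_{n-1}\big),$$
and put $(z,\sigma)=PX$. The map $P$ is an isometry wherever the $V_j$ are orthonormal over $\CC$. So on $B_{R+4}$ it is bounded, $P^*P\to\mathrm{Id}$ in measure, and $\nabla P\to0$ in $L^2$. It follows that
\begin{equation}\label{section}
\nabla(z,\sigma)-P\to0\ \mbox{ in }L^2,\qquad |z|^2+|\sigma|^2-2(f-w)\to0\ \mbox{ in measure}.
\end{equation}
Multiply $z$ by a cut-off that equals $1$ on $B_{R+3}$ and vanishes outside $B_{R+4}$, and apply Lemma \ref{approx}(a) to its real components. We may then assume that $z:M\to\CC^{n-1}$ is smooth and uniformly Lipschitz, while \eqref{section} still holds on $B_{R+3}$. By \eqref{section} and (C3),
\begin{equation}\label{UI}
\int_E\big(1+|\nabla\sigma|^2+|\Ric|\big)dv\to0\quad\mbox{whenever }E=E_i\subset B_{R+3}\mbox{ and }\vol E\to0 .
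\end{equation}

\medskip\noindent
\emph{Step 2. The Thom form.}
Put $b_1(t)=\pi\int_t^\infty b$, so that $b_1(0)=1$. On the total space of $L$ minus the zero section, let $\alpha$ be the angular form of the connection; it satisfies $d\alpha=-\varrho$. With $\zeta$ denoting the fiber variable, consider
$$-\frac1{2\pi}d\big(b_1(|\zeta|^2)\,\alpha\big)=b(|\zeta|^2)\,|\zeta|\,d|\zeta|\wedge\alpha+\frac1{2\pi}b_1(|\zeta|^2)\,\varrho .$$
Here $|\zeta|\,d|\zeta|\wedge\alpha$ is the fiber area form. The right side is thus a smooth closed form on all of $L$, the usual Thom form (see \cite{BoTu82}). Its pull-back by $\sigma$ is the closed form
\begin{equation}\label{Theta}
\Theta=b(|\sigma|^2)\,(\nabla\sigma)^*\mathrm{area}_L+\frac1{2\pi}b_1(|\sigma|^2)\,\varrho .
\end{equation}
It vanishes where $|\sigma|\ge\Lambda$, and $|\Theta|\le C(|\nabla\sigma|^2+|\Ric|)$.

If $\Sigma\subset M$ is a compact oriented surface and $|\sigma|>\Lambda$ on $\partial\Sigma$, then
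\begin{equation}\label{integer}
\int_\Sigma\Theta\in\ZZ .
\end{equation}
Indeed, perturbing $\sigma|_\Sigma$ in the interior does not change the integral. Once the zeros are nondegenerate, Stokes' theorem shows that the integral counts them with signs.

Choose a smooth $\eta:M\to[0,1]$ with $\eta=1$ on $B_{R+1}$, $\eta=0$ outside $B_{R+2}$ and $|\nabla\eta|\le2$. For regular values $q\in Q$ of $z$, set
$$N(q)=\int_{z^{-1}(q)}\eta\,\Theta .$$
The fibers are oriented so that $\int_QN\beta=\int_Mz^*\beta\wedge\eta\Theta$ for compactly supported forms $\beta$ of top degree on $Q$. By the coarea formula, $N\in L^1(Q)$.

\medskip\noindent
\emph{Step 3. $N$ is close to a single integer.}
The obstruction to applying \eqref{integer} is the set
$$Z=\{0<\eta<1,\ |z|\le\Lambda,\ |\sigma|\le\Lambda\}.$$
Let $\eta_1\ge0$ be a $1$-Lipschitz cut-off that equals $1$ where $R+1\le d(o,\cdot)\le R+2$ and vanishes outside $B_{R+3}\setminus B_R$. The function
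$$\phi=\eta_1\cdot\big(3-\Lambda^{-1}|(z,\sigma)|\big)_+$$
is at least $1$ on $Z$. By \eqref{choice} and \eqref{section} we have $\vol\{\phi\ne0\}\to0$. Then \eqref{UI} gives $\|\phi\|_{W^{1,2}}\to0$ and
\begin{equation}\label{small}
\int_Z|\Theta|\,dv\to0 .
\end{equation}
The map $F=(z,\eta):M\to\RR^{m-1}$ is uniformly Lipschitz. So Lemma \ref{approx}(b) shows that the Lebesgue measure of $F(Z)$ tends to $0$.

By the theorems of Sard and Fubini, for all $q\in Q$ outside a set of measure $o(1)$ there is $c\in(0,1)$ such that $(q,c)$ is a regular value of $F$ and does not lie in $F(Z)$. For such a regular value $q$ of $z$, the surface $\Sigma=z^{-1}(q)\cap\{\eta\ge c\}$ satisfies \eqref{integer}. Hence
$$\dist(N(q),\ZZ)\le\Big|N(q)-\int_\Sigma\Theta\Big|\le\int_{z^{-1}(q)\cap Z}|\Theta| .$$
The right side tends to $0$ in $L^1(Q)$, by \eqref{small} and the coarea formula. Thus $\dist(N,\ZZ)\to0$ in measure.

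Next let $\beta$ be a compactly supported smooth $(m-3)$-form on $Q$. Since $\Theta$ is closed,
$$\Big|\int_QN\,d\beta\Big|=\Big|\int_Mz^*\beta\wedge d\eta\wedge\Theta\Big|\le C\sup|\beta|\int_Z|\Theta|\,dv .$$
So the total variation of $N$ on $Q$ tends to $0$. Let $\bar N$ be the mean of $N$ on $Q$. The Poincar\'e inequality for $BV$ functions on a Euclidean ball now gives
\begin{equation}\label{Nbar}
\|N-\bar N\|_{L^1(Q)}\to0,\qquad\mbox{and therefore}\qquad\dist(\bar N,\ZZ)\to0 .
\end{equation}

\medskip\noindent
\emph{Step 4. Computation of the integer.}
By \eqref{section}, the real determinant of $\nabla(z,\sigma)$ tends to $1$ in measure on $B_{R+3}$, because $\det_\RR P=|\det_\CC P|^2\to1$. This determinant is bounded by $C|\nabla\sigma|^2$, since $z$ is uniformly Lipschitz. By \eqref{UI} it tends to $1$ in $L^1$. Using \eqref{Nbar}, \eqref{Theta} and (C3), we obtain
$$\bar N=\int_QaN\,dq+o(1)=\int_M\eta\,a(z)\,z^*dq\wedge\Theta+o(1)=\int_M\eta\,a(z)\,b(|\sigma|^2)\,dv+o(1).$$
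By \eqref{ab}, \eqref{choice} and \eqref{section}, the contribution of $B_1$ to the last integral is bounded away from $0$. Then \eqref{Nbar} forces $\liminf\bar N\ge1$. On the other hand, \eqref{ab} and \eqref{section} give
$$\bar N\le(1+\eps)\int_M(2\pi)^{-n}e^{-(f-w)}dv+o(1)=(1+\eps)e^w+o(1).$$
Since $\eps$ was arbitrary, $w\ge0$.
\end{proof}

\section{The high curvature region under K\"ahler-Ricci flow}

In this section we prove Theorem \ref{cover}. For $0<r\le\frac12$ put
$$\cD_x(r)=\cW_x(r^2/2)-\cW_x(r^2)\ge0 .$$

\begin{lemm}\label{pinch}
Consider a sequence of flows $G$, with $t_0$ allowed to vary, and radii $r\to0$. Let $y_1,\dots,y_p$ be sequences of points, with $p$ fixed, such that $\cD_{y_j}(r)\to0$ and $\cW_{y_j}(r^2/2)<-\eps_0$. Then, along a subsequence, there are $\tau\in[r^2/2,r^2]$ with the following property. For the slice $h=G(-\tau)/2\tau$ and each $j$, the sequence $(h,y_j,f_{y_j,\tau})$ is almost conical with entropy $w_j\le-\eps_0$. Moreover
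\begin{equation}\label{dh}
\big|d_h-d_0/\sqrt{2\tau}\big|\le C .
\end{equation}
\end{lemm}

\begin{proof}
Take norms with respect to $h=G(-\tau)/2\tau$. Then \eqref{monotone} and \eqref{RicL2} give
$$\sum_j\int_{r^2/2}^{r^2}\!\int\big(|\Ric+\nabla^2f_{y_j,\tau}-h|^2+|\Ric|^2\big)\,d\nu_{y_j,\tau}\,\frac{d\tau}{\tau}\le C\sum_j\big(\cD_{y_j}(r)+r^2\big)\to0 .$$
So there is a $\tau$ for which (C3) holds for all $j$. Conditions (C1) and (C2) are \eqref{Gauss} and \eqref{Poincare}. Condition (C4) holds along a subsequence, and $w_j\le-\eps_0$ by monotonicity. Finally, \eqref{dh} is \eqref{distortion}.
\end{proof}

\begin{prop}\label{onestep}
There is $C_0=C_0(g_0)$ such that for every $\ell\ge2$ there is $\delta\in(0,\frac12)$ with the following property. For all $t_0\ge2$, $x\in M$ and $r\le\delta$, the set
$$\big\{y\in B(x,\ell r):\ \cW_y(r^2/2)<-\eps_0,\ \cD_y(r)\le\delta\big\}\subset(M,G(0))$$
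can be covered by at most $C_0\ell^{m-4}$ balls of radius $r$.
\end{prop}

\begin{proof}
Suppose that for given $C_0$ and $\ell$ the statement fails along a sequence $\delta\to0$. The sets then contain $r$-separated points $y_1,\dots,y_p$, where $p=\lfloor C_0\ell^{m-4}\rfloor+1$. Apply Lemma \ref{pinch}, and put $f_j=f_{y_j,\tau}$, $X_j=\nabla^hf_j$ and $Y_j=X_j-X_1$. The points $y_j$ stay within $h$-distance $C\ell$ of each other, so local convergence means the same for each of them.

By (C3), $\nabla Y_j\to0$ locally in $L^2$, and by Lemma \ref{potential} the $Y_j$ are locally bounded in $L^2$. As $J$ is parallel, Lemma \ref{parallel} applies to $Y_j$, $Y_j+Y_l$ and $Y_j+JY_l$. By polarization, along a subsequence the matrix $\langle Y_j,Y_l\rangle_\CC$ converges locally in measure to a constant Hermitian matrix $H\ge0$. Its real part is the Gram matrix of some vectors $v_1=0,v_2,\dots,v_p$ spanning a Euclidean space $\RR^k$. In particular $|X_j-X_l|\to|v_j-v_l|$ locally in measure.

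By Lemma \ref{potential} and (C1), at all points of $B_h(y_j,1)$ outside a set of volume $o(1)$ we have
$$|X_j|\le C,\qquad C^{-1}d_h(y_j,y_l)-C\le|X_l|\le Cd_h(y_j,y_l)+C .$$
The ball has volume at least $C^{-1}$. So, using \eqref{dh}, for large $i$ we get
\begin{equation}\label{quasi}
C^{-1}\frac{d_0(y_j,y_l)}r-C\le|v_j-v_l|\le C\,\frac{d_0(y_j,y_l)}r+C .
\end{equation}
Here $C$ does not depend on $\ell$ or $C_0$.

By \eqref{quasi}, all $v_j$ lie in a ball of radius $C\ell$ in $\RR^k$. If $k\le m-4$, that ball is covered by $C\ell^{m-4}$ sets of diameter $1$. Each of these sets contains $v_j$ for at most $C$ indices $j$, by \eqref{quasi}, \eqref{volume} and the separation of the $y_j$. So $k\le m-4$ implies $p\le C_1\ell^{m-4}$, with $C_1=C_1(g_0)$. We choose $C_0=C_1$ and conclude that $k\ge2n-3$.

The quadratic form of $H$ on $\CC^p$ has real rank $2\,\mathrm{rank}_\CC H$, and its restriction to $\RR^p$ has rank $k$. Hence $\mathrm{rank}_\CC H\ge n-1$. Suitable linear combinations $V_1,\dots,V_{n-1}$ of the $Y_j$, with fixed complex coefficients, therefore satisfy the hypotheses of Proposition \ref{rigid} for $(h,y_1,f_1)$. This gives $w_1=0$, which contradicts $w_1\le-\eps_0$.
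\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Choose $\ell\ge2$ with $\ell^\eps\ge2C_0$, where we may assume $C_0\ge1$. Take $\delta$ from Proposition \ref{onestep}, and put $r_j=\delta\ell^{-j}$. Constants may now depend on $\eps$. We may assume that $r$ is small. Let $k$ be the largest integer with $\eps_0r_k^2/2\ge r^2$, so that $r_k$ is comparable to $r$.

If $\rr(x)<r$, then \eqref{epsreg} gives $\cW_x(r_j^2/2)<-\eps_0$ for all $j\le k$. The intervals $[r_j^2/2,r_j^2]$ are disjoint, and $\cW_x$ is monotone and bounded. Hence the set
$$I(x)=\{1\le j\le k:\ \cD_x(r_j)>\delta\}$$
has at most $b$ elements, for an integer $b=b(g_0,\eps)$. There are at most $(k+1)^b$ such sets $I$.

Fix one of them, and let $E_I=\{x:\rr(x)<r,\ I(x)=I\}$. By \eqref{volume}, $M$ is covered by $C$ balls of radius $r_0$. The part of $E_I$ in a ball of radius $r_{j-1}$ is covered by $C\ell^m$ balls of radius $r_j$ if $j\in I$, again by \eqref{volume}. If $j\notin I$, it is covered by $C_0\ell^{m-4}$ such balls, by Proposition \ref{onestep}. Iterating, and summing over $I$, we cover $\{\rr<r\}$ by at most
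$$C(k+1)^b(C\ell^m)^b(C_0\ell^{m-4})^k\le C\ell^{k(m-4+\eps)}\le Cr^{-(m-4+\eps)}$$
balls of radius $r_k$. Each of these is covered by $C$ balls of radius $r$.
\end{proof}

Taking $\eps=1$ and using \eqref{volume}, we obtain
\begin{equation}\label{volsmall}
\vol_{g(t_0)}\{\rr<r\}\le Cr^3 .
\end{equation}

\section{Proof of Theorem \ref{main}}

In the first three subsections we pass to subsequences of $t_i$ freely. The last subsection shows that (iv) holds for the original sequence.

\subsection{Smooth convergence on the regular set}

Let $\rr_i$ be the regularity scale at $t_0=t_i$. These functions are $1$-Lipschitz, so along a subsequence they converge uniformly under \eqref{GH} to a continuous function $\rr_\infty$ on $M_\infty$. Define
$$\cS=\{\rr_\infty=0\},\qquad\cR=\{\rr_\infty>0\}.$$
The coverings in Theorem \ref{cover} pass to the limit, which proves (i). By \eqref{volume} and \eqref{volsmall}, every ball of radius $\rho$ in $(M,g(t_i))$ contains a point with $\rr_i\ge c(\rho)>0$. So $\cR$ is dense.

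On $\{\rr_i\ge r\}$, Shi's estimates \cite{Sh89} bound all derivatives of the curvature on backward parabolic neighborhoods of a definite size. Noncollapsing then bounds the injectivity radius from below. Standard Cheeger-Gromov compactness gives, along a subsequence, a smooth K\"ahler structure $(g_\infty,J_\infty)$ on $\cR$ and embeddings $\Phi_i$ with
$$\Phi_i^*(g(t_i),J)\to(g_\infty,J_\infty)\quad\mbox{in }C^\infty_{loc}(\cR).$$
For each $r>0$ and large $i$, the image of $\{\rr_\infty>r/2\}$ contains $\{\rr_i\ge r\}$. The distance $d$ agrees locally on $\cR$ with the Riemannian distance $d_{g_\infty}$. In particular $d\le d_{g_\infty}$.

\subsection{The soliton equation}

Fix $T>3$. Let $\nu_t=(2\pi)^{-n}e^{-f(t)}dv_{g(t)}$, $t\le T$, be the probability measures that solve the conjugate heat equation of the unnormalized flow, with $f(T)$ constant. Perelman's formula becomes
$$\frac d{dt}\cW\big(g(t),f(t),\tfrac12\big)=\frac12\int|\Ric+\nabla^2f-g|^2d\nu_t .$$
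By \eqref{Perelman}, this entropy is at most $C$ at time $T$ and at least $-C$ at time $2$.

For $2\le t\le T-1$, use the flow $G$ with $t_0=t$. The measure $\nu_t$ is an average over $x$ of the measures $K(x,\frac18;\cdot,0)\,dv_{g(t)}$. By \eqref{Gauss} and the diameter bound, $|f(t)|\le C_2$ with $C_2=C_2(g_0)$. Since $T$ is arbitrary, the function
$$E(t)=\inf_{|f|\le C_2}\int_M|\Ric(g(t))+\nabla^2f-g(t)|^2dv_{g(t)}$$
is integrable on $[2,\infty)$. We can thus find $t_i'\le t_i$ with $t_i-t_i'\to0$ and $E(t_i')\to0$.

By the curvature bounds on backward parabolic neighborhoods, $\Phi_i^*g(t_i')$ also converges to $g_\infty$ in $C^\infty_{loc}(\cR)$. The pull-backs of almost minimizers for $E(t_i')$ are uniformly bounded, so they subconverge weakly to a bounded function $f_\infty$ on $\cR$. It satisfies $\Ric(g_\infty)+\nabla^2f_\infty=g_\infty$ in the sense of distributions. Taking the trace shows that $f_\infty$ is smooth. Its Hessian is $J_\infty$-invariant, so $\nabla f_\infty$ is real holomorphic. This proves (ii).

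\subsection{The limit distance}

Fix $x\in\cR$ and a number $D>\diam M_\infty$. Put $\phi=\min(d_{g_\infty}(x,\cdot),D)$ on $\cR$, with $\phi=D$ on any component not containing $x$. The cut-off $\chi_{i,r}=\min\big(1,(\rr_i/r-1)_+\big)$ is supported in $\{\rr_i\ge r\}$, and \eqref{volsmall} gives $\int|\nabla\chi_{i,r}|^2\le Cr$.

Let $r=r(i)\to0$ sufficiently slowly, and extend $\phi_i=\chi_{i,r}\cdot(\phi\circ\Phi_i^{-1})$ by zero to $M$. Then
$$0\le\phi_i\le D,\qquad\|(|\nabla\phi_i|-1)_+\|_{L^2(M,g(t_i))}\to0 .$$
Take $\psi_i$ from Lemma \ref{approx}(a) with $A=1$. The functions $\psi_i\circ\Phi_i$ are locally equicontinuous and converge to $\phi$ in $L^2_{loc}(\cR)$, so they converge pointwise. Now \eqref{sharp} gives $\phi(y)\le d(x,y)<D$ for all $y\in\cR$. Thus $d_{g_\infty}\le d$, which proves (iii).

\subsection{Characterization of the regular set}

The theorem is now proved along a subsequence. To recover the whole sequence, we show that $\cR$ is determined by $(M_\infty,d)$. Let $\omega_m$ be the volume of the unit ball in $\RR^m$.

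\begin{lemm}\label{balls}
An almost conical sequence with entropy $w$ satisfies $\limsup\vol B_R\le e^w\omega_m(R+C)^m$ for every $R\ge1$.
\end{lemm}

\begin{proof}
Put $u=f-w$. By (C1) and Lemma \ref{potential}, the measures $u_*dv$ subconverge to a measure $\mathfrak m$ on $[0,\infty)$ with $\int e^{-t}d\mathfrak m=(2\pi)^ne^w$. For $\varphi\in C^\infty_c(\RR)$, the identity $\int\Div(\varphi(u)X)\,dv=0$ gives in the limit
$$\int\big(2t\varphi'(t)+m\varphi(t)\big)d\mathfrak m=0 .$$
So $\mathfrak m$ is a multiple of $t^{n-1}dt$ on $(0,\infty)$ and has no atom at $0$. The normalization then yields
\begin{equation}\label{sublevel}
\vol\{2u\le\rho^2\}\to e^w\omega_m\rho^m,\qquad\forall\rho>0 .
\end{equation}

For $\Lambda$ much larger than $R$, let $\phi=(\Lambda-\sqrt{1+2u_+})_+$. It is supported in a ball of fixed radius, and there
$$(|\nabla\phi|-1)_+^2\le\big|\,|X|^2-2u\big| .$$
By Lemma \ref{potential}, we may apply Lemma \ref{approx}(a) with $A=1$. Since $\phi\ge\Lambda-C$ on $B_1$, \eqref{sharp} shows that $\phi\ge\Lambda-R-C$ on $B_R$ outside a set of volume $o(1)$. At such points $2u\le(R+C)^2$. Now use \eqref{sublevel}.
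\end{proof}

\begin{prop}\label{intrinsic}
A point $x\in M_\infty$ lies in $\cR$ if and only if $\cH^m(B(x,\rho))/\omega_m\rho^m\to1$ as $\rho\to0$.
\end{prop}

\begin{proof}
The condition clearly holds on $\cR$. Suppose that it holds at some $x\in\cS$, and let $x_i\to x$, so that $\rr_i(x_i)\to0$. Since $\cH^m(\cS)=0$, smooth convergence on $\cR$ gives
$$\liminf\vol_{g(t_i)}B(x_i,\rho)\ge\cH^m(B(x,\rho)),\qquad\forall\rho>0 .$$
For each integer $j\ge2$ we can therefore choose first $\rho_j\le1/j$, and then a large $i=i(j)$, so that
$$\vol_{g(t_i)}B(x_i,\rho)\ge(1-\tfrac1j)\,\omega_m\rho^m\quad\mbox{for }2^{-j}\rho_j\le\rho\le j\rho_j .$$
By \eqref{epsreg} we can also arrange that $\cW_{x_i}(4^{-j}\rho_j^2/2)<-\eps_0$. One of the radii $r=2^{-k}\rho_j$, $1\le k\le j$, has $\cD_{x_i}(r)\le C/j$.

Let $j\to\infty$. Lemma \ref{pinch} produces an almost conical sequence based at $x_i$, with entropy $w\le-\eps_0$. The volume forms of $G(0)$ and $G(-\tau)$ differ by a factor $e^{O(\tau)}$, because the scalar curvature is bounded. So \eqref{dh} gives $\liminf\vol B_{R+C}\ge\omega_mR^m$ for every $R\ge1$. For large $R$ this contradicts Lemma \ref{balls}.
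\end{proof}

Thus $\cR$ does not depend on the subsequence chosen in Section 5.1. Neither do its smooth structure and $g_\infty$, since a Riemannian manifold is determined by its distance function. Every subsequence of $g(t_i)$ therefore has a further subsequence that converges smoothly to the same $(\cR,g_\infty)$, compatibly with \eqref{GH}. This implies (iv) for the whole sequence and completes the proof of Theorem \ref{main}.\qed

\end{document}
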